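\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\dmn}{\mathop{\rm dom}}
\renewcommand{\kappa}{\varkappa}
\newcommand{\Real}{\mathbb R}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Coulomb-like potentials: a short proof of convergence]
{1-D Schr\"odinger operators with Coulomb-like potentials: a short proof of resolvent convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golovaty found the norm resolvent limits of one-dimensional Schr\"odinger operators in which a cut-off Coulomb singularity is combined with $\delta$- and $\delta'$-like potentials of width $\eps$. We derive his result from Gronwall's inequality and Green's formula, with no asymptotic expansions or correctors. The error bound $O(\eps^{1/4})$ improves to $O(\eps^{1/2})$, with one exception. When the $\delta'$-like potential is resonant but the limit is impenetrable, the bound $O(\eps^{1/4})$ is false, and we prove that the error has exact order $1/|\ln\eps|$.
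\end{abstract}

\maketitle

\section{Introduction and main results}

The mathematical meaning of the one-dimensional hydrogen atom has been debated since Loudon's paper \cite{Loudon}. The expressions $-d^2/dx^2+\gamma/|x|$ and $-d^2/dx^2+\gamma/x$ have many self-adjoint realizations \cite{FLM, OV}, and one way to select a realization is to cut off the singularity and pass to the limit. The usual cut-offs of the even potential lead to the Dirichlet condition at the origin \cite{Gesztesy, Klaus}, while the odd potential has a natural penetrable realization \cite{Moshinsky, Kurasov}. For $\delta'$-like potentials, penetrability is governed by zero-energy resonances \cite{GH10, GH13}. Golovaty \cite{Go19} brought the two problems together in one theorem. Our purpose is to give a short proof of that theorem and to correct its error estimate.

The setting is that of \cite{Go19}. Let $Q$ be real-valued and locally integrable on $\Real\setminus\{0\}$. Suppose that, for some $a>0$ and $q_\pm\in\Real$, it is bounded below on $\{|x|>a\}$ and
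\[
  Q(x)=q_\pm/x\qquad\text{for } 0<\pm x<a.
\]
Let $\kappa$, $U$, $V$ be bounded measurable real functions on $\cI=(-1,1)$, extended by zero to the line. For small $\eps>0$ consider the self-adjoint operators
\begin{equation}\label{Heps}
  H_\eps=-\frac{d^2}{dx^2}+Q_\eps(x)+\frac1{\eps^2}\,U\Big(\frac x\eps\Big)+\frac1\eps\,V\Big(\frac x\eps\Big)
\end{equation}
in $L^2(\Real)$, where $Q_\eps(x)=Q(x)$ for $|x|>\eps$ and $Q_\eps(x)=\eps^{-1}\ln\eps\;\kappa(x/\eps)$ for $|x|<\eps$.

Let $h$ be the solution of
\[
  h''=Uh,\qquad h(-1)=1,\quad h'(-1)=0.
\]
The potential $U$ is called \emph{resonant} if $h'(1)=0$, or equivalently if this equation has a non-trivial solution bounded on $\Real$. In that case $h$ is the half-bound state with $h(-\infty)=1$, and we put
\[
  \theta=h(1),\qquad \mu=\int_\cI Vh^2\,dt,\qquad
  \nu=\int_\cI\kappa h^2\,dt-\theta^2q_++q_-.
\]
There are three cases:
\begin{itemize}
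\item[(A)] $U$ is resonant and $\nu=0$;
\item[(B)] $U$ is not resonant;
\item[(C)] $U$ is resonant and $\nu\neq0$.
\end{itemize}

Write $\tau\phi=-\phi''+Q\phi$. For an open set $\Omega\subset\Real\setminus\{0\}$ let
\[
  \cQ(\Omega)=\{\phi\in L^2(\Omega)\colon \phi,\phi'\in AC_{loc}(\Omega),\ \tau\phi\in L^2(\Omega)\},
  \qquad \cQ=\cQ(\Real\setminus\{0\}).
\]
In case (A), let $\cH$ be the restriction of $\tau$ to those $\phi\in\cQ$ for which
\begin{equation}\label{Coupling}
\begin{gathered}
  \phi(+0)=\theta\phi(-0),\\
  \lim_{x\to+0}\big(\theta\phi'(x)-\phi'(-x)-(\theta^2q_+-q_-)\phi(-0)\ln x\big)=\mu\phi(-0).
\end{gathered}
\end{equation}
In cases (B) and (C), let $\cH$ be the restriction of $\tau$ to those $\phi\in\cQ$ for which $\phi(-0)=\phi(+0)=0$. This is the direct sum $\cD_-\oplus\cD_+$ of the two half-line Dirichlet operators.

\begin{thm}\label{Main}
The operator $\cH$ is self-adjoint, and $H_\eps\to\cH$ in the norm resolvent sense as $\eps\to0$. For each $\zeta\in\Comp\setminus\Real$ there is a constant $C$ such that, for all small $\eps$,
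\begin{equation}\label{Rate}
  \|(H_\eps-\zeta)^{-1}-(\cH-\zeta)^{-1}\|\le Cd_\eps,\qquad
  d_\eps=\begin{cases}
  \eps^{1/2}&\text{in cases {\rm(A), (B)}},\\
  |\ln\eps|^{-1}&\text{in case {\rm(C)}}.
  \end{cases}
\end{equation}
\end{thm}

Theorem~1 of \cite{Go19} asserts the same convergence, with the bound $C\eps^{1/4}$ in all three cases. Theorem~\ref{Main} thus contains all of its assertions except the bound in case (C). That bound is false for every choice of data falling under (C).

\begin{thm}\label{Lower}
In case {\rm(C)}, for each $\zeta\in\Comp\setminus\Real$ there is $c>0$ such that, for all small $\eps$,
\[
  \|(H_\eps-\zeta)^{-1}-(\cH-\zeta)^{-1}\|\ge c\,|\ln\eps|^{-1}.
\]
\end{thm}

\begin{rem}
The argument of \cite{Go19} is carried out for (A), and the changes needed for (B) are indicated. These changes rely on a Neumann problem for $-d^2/dt^2+U$ on $\cI$, which is in general unsolvable when $U$ is resonant, so they do not cover (C). The later extension to star graphs \cite{Go23} gives the rate $\eps^{1/4}$ under a hypothesis that corresponds to (A) or (B). For the analogue of (C) with $U=0$, it only identifies the possible strong resolvent limit.
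\end{rem}

The proof in \cite{Go19} constructs an approximation to $(H_\eps-\zeta)^{-1}f$ inside $\dmn H_\eps$. This takes a three-term inner expansion, an auxiliary Cauchy problem, and a corrector for the jumps at $\pm\eps$, each with its own estimates. We construct no approximation. Instead we show that \emph{every} element of $\dmn H_\eps$ nearly satisfies the limiting boundary conditions at $x=\pm\eps$, with an error controlled by its graph norm. Green's formula then gives \eqref{Rate} in all three cases at once.

The tools are known. Regularizing the singularity $1/x$ by a quasi-derivative goes back to Atkinson, Everitt and Zettl \cite{AEZ}; see \cite{SS, GM} for general distributional potentials. Integration against the half-bound state is used in \cite{Go19} to obtain solvability conditions for the terms of the expansion; we apply it to the exact solution. Bounding a resolvent difference by pairing elements of the two domains is a standard device, used systematically at the level of forms in \cite{Post}.

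\section{Coulomb-like potentials: slow convergence to an opaque limit}

Case (C) includes the most familiar example. For $Q(x)=-1/|x|$ and $U=V=0$ we have $h=1$, $q_\pm=\mp1$ and $\nu=2+\int_\cI\kappa\,dt$. The plain truncation $\kappa=0$ therefore converges to the Dirichlet operator at the exact rate $1/|\ln\eps|$, whereas $\kappa=-1$ gives a penetrable limit with error $O(\eps^{1/2})$.

The failure of a power bound in case (C) can also be checked by hand, independently of the rest of the paper. Take $Q=U=V=0$ and $\kappa=-1$, so that $\nu=-2$ and the potential of $H_\eps$ is a barrier of height $|\ln\eps|/\eps$ on $(-\eps,\eps)$. Write $\zeta=-k^2$ with $\operatorname{Re}k>0$. Fix an even, compactly supported function $u$, smooth off the origin, with $u(x)=k^{-1}\sinh k|x|$ for $|x|\le1$. Then $u\in\dmn\cH$, and $f=(\cH-\zeta)u$ vanishes on $\cI$.

The even function $y=(H_\eps-\zeta)^{-1}f$ equals $u+c_\eps e^{-k(|x|-\eps)}$ for $|x|>\eps$. For $|x|<\eps$ it is a multiple of $\cosh mx$, where $m^2=k^2+|\ln\eps|/\eps$. Hence $y'(\eps)=p\,y(\eps)$ with $p=m\tanh m\eps\sim|\ln\eps|$, and
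\[
  c_\eps=\frac{\cosh k\eps-pk^{-1}\sinh k\eps}{p+k}\sim\frac1{|\ln\eps|}.
\]
Thus $\|y-u\|\ge|c_\eps|(\operatorname{Re}k)^{-1/2}$, which is not $O(\eps^{1/4})$.

\section{Proofs of Theorems \ref{Main} and \ref{Lower}}

Decreasing $a$ if necessary, we assume $a\le1/2$ and $\eps\le a/2$. The constants $C$ and those in $O(\cdot)$ do not depend on $\eps$ or on the functions being estimated. The norm and inner product of $L^2(\Real)$ are $\|\cdot\|$ and $(\cdot,\cdot)$.

We use two textbook facts \cite{Weidmann} about the maximal operator $T=-d^2/dx^2+W$ on an open interval, with $W$ real and locally integrable.
\begin{itemize}
\item[(i)] The restriction of $T$ to compactly supported functions is densely defined, and its adjoint is $T$.
\item[(ii)] If $W$ is bounded below near an infinite endpoint, then $\phi'\bar\psi-\phi\bar\psi'\to0$ at that endpoint for all $\phi,\psi\in\dmn T$ (the limit point case).
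\end{itemize}
In particular, $H_\eps$ is self-adjoint on its maximal domain.

\subsection{Uniform bounds outside the cut-off}
For $0<\pm x\le a$ put
\[
  \sigma(x)=q_\pm\ln|x|,\qquad \phi^{[1]}=\phi'-\sigma\phi,\qquad \Phi=(\phi,\phi^{[1]})^T.
\]
Since $\sigma'=Q$, we have
\begin{equation}\label{System}
  \Phi'=A\Phi-\begin{pmatrix}0\\ \tau\phi\end{pmatrix},\qquad
  A=\begin{pmatrix}\sigma&1\\-\sigma^2&-\sigma\end{pmatrix}.
\end{equation}
The point is that $A$, unlike $Q$, belongs to $L^2(-a,a)$. Let $\Omega_\eps=\{|x|>\eps\}$.

\begin{lem}\label{Outer}
Let $0\le\eps\le a/2$, $\phi\in\cQ(\Omega_\eps)$ and $N=\|\phi\|_{L^2(\Omega_\eps)}+\|\tau\phi\|_{L^2(\Omega_\eps)}$. If $x$ and $s$ both lie in $(\eps,a)$ or both lie in $(-a,-\eps)$, then
\[
  |\Phi(x)|\le CN,\qquad |\Phi(x)-\Phi(s)|\le CN|x-s|^{1/2}.
\]
\end{lem}

\begin{proof}
By symmetry it is enough to consider $(\eps,a)$. On $(a/2,a)$ the potential $Q$ is bounded, so the $L^2$-norms of $\phi$ and $\phi''$ there are at most $CN$. Hence $|\Phi(a)|\le CN$. Gronwall's inequality for \eqref{System} gives
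\[
  |\Phi(x)|\le\Big(|\Phi(a)|+\int_\eps^a|\tau\phi|\Big)\exp\int_0^a|A|\le CN.
\]
Now \eqref{System} shows that $\|\Phi'\|_{L^2(\eps,a)}\le CN$, and the second bound follows from the Cauchy--Schwarz inequality.
\end{proof}

Consequently the boundary vector
\[
  \Gamma_\eps\phi=\big(\phi(-\eps),\,\phi^{[1]}(-\eps),\,\phi(\eps),\,\phi^{[1]}(\eps)\big)\in\Comp^4,
\]
made of one-sided limits, exists for every $\eps\ge0$, and $|\Gamma_\eps\phi|\le CN$. Since $\sigma$ is real, $\phi'\bar\psi-\phi\bar\psi'=\phi^{[1]}\bar\psi-\phi\overline{\psi^{[1]}}$. By (ii), Green's formula for $\phi,\psi\in\cQ(\Omega_\eps)$ therefore reads
\begin{equation}\label{Green}
  \int_{\Omega_\eps}\big(\tau\phi\,\bar\psi-\phi\,\overline{\tau\psi}\big)\,dx=\omega(\Gamma_\eps\phi,\Gamma_\eps\psi),
\end{equation}
where $\omega(\xi,\eta)=\xi_4\bar\eta_3-\xi_3\bar\eta_4-\xi_2\bar\eta_1+\xi_1\bar\eta_2$.

\subsection{The limit operator}
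For $\phi\in\cQ$, Lemma~\ref{Outer} gives
\[
  \phi'(x)=q_\pm\phi(\pm0)\ln|x|+\phi^{[1]}(\pm0)+o(1),\qquad x\to\pm0.
\]
Comparing with \eqref{Coupling}, we see that $\dmn\cH=\{\phi\in\cQ\colon\Gamma_0\phi\in\Lambda\}$, where
\[
  \Lambda=\begin{cases}
  \{\xi\in\Comp^4\colon \xi_3=\theta\xi_1,\ \ \theta\xi_4-\xi_2=\mu\xi_1\}&\text{in case (A)},\\
  \{\xi\in\Comp^4\colon \xi_1=\xi_3=0\}&\text{in cases (B), (C)}.
  \end{cases}
\]
In every case $\dim\Lambda=2$, and substitution shows that $\omega$ vanishes on $\Lambda\times\Lambda$. As $\omega$ is non-degenerate, $\Lambda$ is its own $\omega$-orthogonal complement.

The map $\Gamma_0\colon\cQ\to\Comp^4$ is onto. Indeed, $A$ is integrable, so we may solve $\Phi'=A\Phi$ with any prescribed $\Phi(\pm0)$ and multiply $\phi$ by a function in $C_0^\infty(-a,a)$ equal to $1$ near $0$. By (i), $\cH^*$ is a restriction of $\tau|_\cQ$. By \eqref{Green} with $\eps=0$, a function $\psi\in\cQ$ lies in $\dmn\cH^*$ exactly when $\omega(\Lambda,\Gamma_0\psi)=0$, that is, when $\Gamma_0\psi\in\Lambda$. So $\cH$ is self-adjoint.

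\subsection{Passage through the cut-off}
Write $\ell=|\ln\eps|$.

\begin{lem}\label{Inner}
Let $y\in\dmn H_\eps$, $\|y\|+\|H_\eps y\|\le1$ and $\xi=\Gamma_\eps y$. Then $|\xi|\le C$, $|y|\le C$ on $[-\eps,\eps]$, and
\begin{equation}\label{Values}
  \xi_3=h(1)\xi_1+O(\eps\ell),\qquad h'(1)\xi_1=O(\eps\ell).
\end{equation}
If $U$ is resonant, then also
\begin{equation}\label{Flux}
  \theta\xi_4-\xi_2=(\mu+\nu\ln\eps)\,\xi_1+O(\eps^{1/2}).
\end{equation}
\end{lem}

\begin{proof}
On $\Omega_\eps$ we have $H_\eps y=\tau y$, so $|\xi|\le C$ by Lemma~\ref{Outer}. Hence
\begin{equation}\label{Deriv}
  y'(-\eps)=\xi_2+q_-\xi_1\ln\eps=O(\ell),\qquad y'(\eps)=\xi_4+q_+\xi_3\ln\eps=O(\ell).
\end{equation}
On $\cI$ the function $v(t)=y(\eps t)$ satisfies
\begin{equation}\label{Scaled}
  v''-Uv=\eps(Pv-F),\qquad P=\kappa\ln\eps+V,\quad F(t)=\eps\,(H_\eps y)(\eps t).
\end{equation}
Here $|P|\le C\ell$ and $\|F\|_{L^1(\cI)}=\int_{-\eps}^\eps|H_\eps y|\,dx\le(2\eps)^{1/2}$. The difference $r=v-\xi_1h$ solves
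\[
  r''=(U+\eps P)r+\eps(\xi_1Ph-F),\qquad r(-1)=0,\quad r'(-1)=\eps y'(-\eps).
\]
The coefficient $U+\eps P$ is uniformly bounded, while $r'(-1)$ and the $L^1$-norm of the free term are $O(\eps\ell)$. By Gronwall's inequality,
\[
  |r|+|r'|\le C\eps\ell\qquad\text{on }[-1,1].
\]
This bounds $y$ on $[-\eps,\eps]$. At $t=1$ it gives \eqref{Values}, because $v(1)=\xi_3$ and $v'(1)=\eps y'(\eps)=O(\eps\ell)$.

Let $U$ be resonant, so that $h'(\pm1)=0$. Multiply \eqref{Scaled} by $h/\eps$ and integrate by parts:
\[
  \theta y'(\eps)-y'(-\eps)=\int_\cI(Pv-F)h\,dt
  =\Big(\mu+\ln\eps\int_\cI\kappa h^2\,dt\Big)\xi_1+O(\eps\ell^2+\eps^{1/2}).
\]
By \eqref{Deriv} and \eqref{Values}, the left-hand side equals
\[
  \theta\xi_4-\xi_2+(\theta^2q_+-q_-)\,\xi_1\ln\eps+O(\eps\ell^2).
\]
Since $\eps\ell^2=O(\eps^{1/2})$, this proves \eqref{Flux}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{Main}}
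Let $y$ and $\xi=\Gamma_\eps y$ be as in Lemma~\ref{Inner}. Then
\begin{equation}\label{Dist}
  \operatorname{dist}(\Gamma_\eps y,\Lambda)\le Cd_\eps.
\end{equation}
Indeed, in case (A), relations \eqref{Values} and \eqref{Flux} give the two equations of $\Lambda$ up to $O(\eps^{1/2})$. In case (B), $h'(1)\ne0$, so \eqref{Values} gives $\xi_1,\xi_3=O(\eps\ell)$. In case (C), \eqref{Flux} and $|\xi|\le C$ give $\xi_1=O(1/\ell)$, and then $\xi_3=O(1/\ell)$ by \eqref{Values}.

Now let $u\in\dmn\cH$ with $\|u\|+\|\cH u\|\le1$. By \eqref{Green},
\[
  (H_\eps y,u)-(y,\cH u)=\omega(\Gamma_\eps y,\Gamma_\eps u)
  +\int_{-\eps}^\eps\big(H_\eps y\,\bar u-y\,\overline{\cH u}\big)\,dx.
\]
The integral is $O(\eps^{1/2})$, since $u$ and $y$ are uniformly bounded on $(-\eps,\eps)$ by Lemmas~\ref{Outer} and~\ref{Inner}. Lemma~\ref{Outer} also gives $\Gamma_\eps u=\Gamma_0u+O(\eps^{1/2})$, and $\Gamma_0u\in\Lambda$. Together with \eqref{Dist}, this shows that both arguments of $\omega$ are bounded vectors within $Cd_\eps$ of $\Lambda$. Since $\omega$ vanishes on $\Lambda\times\Lambda$, the first term is $O(d_\eps)$. By homogeneity,
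\[
  |(H_\eps y,u)-(y,\cH u)|\le Cd_\eps\big(\|y\|+\|H_\eps y\|\big)\big(\|u\|+\|\cH u\|\big)
\]
for all $y\in\dmn H_\eps$ and $u\in\dmn\cH$.

Take $y=(H_\eps-\zeta)^{-1}f$ and $u=(\cH-\bar\zeta)^{-1}g$ with $\|f\|=\|g\|=1$. Each of the two graph norms is at most $1+(1+|\zeta|)/|\operatorname{Im}\zeta|$, and
\[
  (H_\eps y,u)-(y,\cH u)=(f,u)-(y,g)=\big((\cH-\zeta)^{-1}f-(H_\eps-\zeta)^{-1}f,\;g\big).
\]
Taking the supremum over $f$ and $g$ gives \eqref{Rate}. \qed

\subsection{Proof of Theorem~\ref{Lower}}
Fix $u\in\dmn\cH$ with $\Gamma_0u=(0,-1,0,0)$, and put
\[
  f=(\cH-\zeta)u,\qquad y=(H_\eps-\zeta)^{-1}f,\qquad w=y-u.
\]
Constants may now depend on $u$ and $\zeta$. The graph norm of $y$ is bounded uniformly in $\eps$, so \eqref{Flux} holds for $\xi=\Gamma_\eps y$. On $\Omega_\eps$ we have $\tau w=\zeta w$, so $|\Gamma_\eps w|\le C\|w\|$ by Lemma~\ref{Outer}. Hence
\[
  \xi=\Gamma_\eps u+\Gamma_\eps w=(0,-1,0,0)+O(\|w\|+\eps^{1/2}).
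\]
Substituting this in \eqref{Flux} yields $1\le C\ell\,(\|w\|+\eps^{1/2})$. Since $\ell\eps^{1/2}\to0$, we get $\|w\|\ge c/\ell$ for small $\eps$. As $w=(H_\eps-\zeta)^{-1}f-(\cH-\zeta)^{-1}f$ and $f$ does not depend on $\eps$, the theorem follows. \qed

\end{document}
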